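\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathfrak s}
\newcommand{\w}{\mathfrak w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Rational approximation and the Erd\H{o}s--Ginzburg--Ziv problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\s(\FF_p^d)$ be the least length that forces a sequence in $\FF_p^d$ to have $p$ terms adding up to zero. Let $\w(\FF_p^d)$ be the largest size of a set in which $p$ elements, chosen with repetition, add up to zero only when they are all equal. Zakharov proved that $\s(\FF_p^d)=\w(\FF_p^d)p+o(p)$ for every fixed $d$.

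We give a short, self-contained proof of this theorem. The expansion argument of Alon and Dubiner reduces it to a statement about boundedly many vectors. We prove that statement using Dirichlet's approximation theorem and an energy decrement in a simplex. Convex flags, Helly-type theorems and relative set expansion are not needed.
\end{abstract}

\section{Introduction}

\subsection{History and the main theorem}

The \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(\Z_n^d)$ is the least $s$ such that any $s$ elements of $\Z_n^d$, repetitions allowed, include $n$ with sum zero. It is named after the 1961 theorem \cite{EGZ} that $\s(\Z_n)=2n-1$. The study of higher dimensions began with Harborth \cite{Har}, and Reiher \cite{Rei} settled the planar case: $\s(\Z_n^2)=4n-3$. For general $d$, the first bound linear in $n$ was obtained by Alon and Dubiner \cite{AD}.

For a prime $p$, let $\w(\FF_p^d)$ be the largest $s$ for which some $v_1,\ldots,v_s\in\FF_p^d$ admit no integers $0\le a_i<p$ with $\sum a_i=p$ and $\sum a_iv_i=0$. Repeating each of these vectors $p-1$ times shows that
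\begin{equation}\label{lower}
\s(\FF_p^d)\ge \w(\FF_p^d)(p-1)+1 .
\end{equation}
Zakharov proved that this construction is asymptotically optimal.

\begin{theorem}[{\cite[Theorem 1.2]{Z}}]\label{main}
If $d\ge1$ is fixed and $p$ tends to infinity through the primes, then $\s(\FF_p^d)=\w(\FF_p^d)\,p+o(p)$.
\end{theorem}

Sharpening an estimate of Naslund \cite{N}, he also bounded the coefficient.

\begin{prop}[{\cite[Proposition 1.3]{Z}}]\label{wbound}
The inequality $\w(\FF_p^d)\le\binom{2d-1}{d}+1<4^d$ holds for all $d\ge1$ and all primes $p$.
\end{prop}

Together these give $\s(\FF_p^d)\le4^dp$ for large $p$. Han and Zhang \cite{HZ} have since found a short algebraic proof of a stronger form of this corollary, namely $\s(\Z_n^d)\le\binom{2d}{d}(n-1)+1$ for all $n$. Their bound does not give Theorem \ref{main}: already for $d=2$ its coefficient is $6$, while the true one is $4$. To our knowledge, the proof in \cite{Z} is the only earlier proof of Theorem \ref{main}. It develops a convexity theory on posets of lattice polytopes (convex flags), a Helly theorem in that setting, a decomposition of arbitrary multisets along such flags, and a relative version of the Alon--Dubiner argument.

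The purpose of this paper is to prove Theorem \ref{main} without these tools. From \cite{Z} we keep the overall plan: a centerpoint argument decides how many elements to take from each part of the sequence, and set expansion then decides which ones. Every statement that we need is proved below.

\emph{Notation.} Elements of a multiset are counted with multiplicity, and different copies of a vector are different elements. A hyperplane of an affine space $V$ is a non-empty affine subspace of codimension one, so a point has no hyperplanes. The coordinates of $\mu\in\R^m$ are written $\mu(i)$, and $\|\mu\|$ is its Euclidean norm. We abbreviate $\w(\FF_p^d)$ to $\w$.

\subsection{Convexity in the space of multiplicities}

In \cite{Z} the vectors are lifted to integer lattices, and the appropriate lattice depends on which vectors are in use. We leave the vectors in $\FF_p^d$ and apply convexity to their multiplicities. After scaling, these all lie in one simplex,
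\[
\Delta_m=\{\mu\in\R_{\ge0}^m:\ \mu(1)+\ldots+\mu(m)=1\}.
\]

\begin{defi}[Relations and gaps]
A \emph{relation} for $v_1,\ldots,v_m\in\FF_p^d$ is a point $\mu\in\Delta_m$ such that $p\mu\in\Z^m$ and $\sum_i p\mu(i)\,v_i=0$. The vertices of $\Delta_m$ are always relations, and we call them \emph{trivial}. A point of $\Delta_m$ is \emph{$\delta$-gapped} if each of its non-zero coordinates is at least $\delta$.
\end{defi}

By the definition of $\w$, every list of more than $\w$ vectors, distinct or not, has a non-trivial relation. The following consequence of this fact serves as our centerpoint theorem.

\begin{theorem}[Balanced relations]\label{balanced}
For all $m\ge1$ and $\varepsilon\in(0,1)$ there is $\delta>0$ such that the following holds for all primes $p>p_0(m,\varepsilon)$. Given any $v_1,\ldots,v_m\in\FF_p^d$ and any $u\in\Delta_m$, there is a $\delta$-gapped relation $\mu$ for $v_1,\ldots,v_m$ with
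\[
\mu(i)\le \w\,u(i)+\varepsilon\qquad\text{for }i=1,\ldots,m.
\]
\end{theorem}

\subsection{Reduction to boundedly many vectors}

The gap in Theorem \ref{balanced} is what allows us to pass to an arbitrary multiset $X$. In Section \ref{sdec} we split almost all of $X$ into boundedly many parts $X_i$, each lying in an affine subspace $V_i$ and having few elements on any hyperplane of $V_i$. Fix any $v_i\in V_i$. In Section \ref{sexp} we show that $X_i$ can imitate $|X_i|$ copies of $v_i$: some $k$ of its elements add up to $kv_i$, provided that $k=0$ or $\delta p\le k\le|X_i|-\delta p$. Theorem \ref{balanced}, with $u(i)$ proportional to $|X_i|$, produces multiplicities in exactly this range. Each part can therefore be treated on its own, and the mutual position of the spaces $V_i$ never has to be examined. Section \ref{sfinal} carries out this deduction.

The results of Sections \ref{sdec} and \ref{sexp} are essentially known. The decomposition is a hyperplane version of a lemma of Pohoata and Zakharov \cite{PZ}. The expansion statement comes from \cite{AD} and is close to the rich hyperplane lemma of Nguyen and Vu \cite{NV}. Our contribution is the direct proof of Theorem \ref{balanced}, together with the observation that it suffices.

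\subsection{Outline of the proof of Theorem \ref{balanced}}

Suppose for a moment that any $\w+1$ relations had a convex combination, involving at least two of them, which is again a relation. Among all ways of writing $u=\sum\lambda(j)\mu_j$ as a convex combination of distinct relations, choose one of least \emph{energy} $\sum\lambda(j)\|\mu_j\|^2$. If more than $\w$ relations had positive weight, we could shift some weight from $\w+1$ of them to their combination. This would lower the energy, by strict convexity. So some weight $\lambda(j)$ is at least $1/\w$, and then $\mu_j\le\w u$ coordinatewise. (The energy is borrowed from the classical construction of Delaunay cells by lifting to a paraboloid.)

The supposition is true up to a small error. We would like to assign to a relation $\mu$ the barycenter $\sum\mu(i)v_i\in\FF_p^d$, but this requires division by $p$. So we first approximate $\mu$ by a rational point with a small denominator $q$, and divide by $q$ instead. The $\w+1$ barycenters obtained in this way have a non-trivial relation, and it supplies the coefficients of the desired combination. This use of the definition of $\w$ is modelled on \cite[Proposition 7.1]{Z}. Section \ref{srel} makes the argument precise and keeps track of the gaps.

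\section{Proof of Proposition \ref{wbound}}

We need to know that $\w$ is bounded in terms of $d$, so we recall the argument from \cite{Z}. Suppose that $v_1,\ldots,v_s$ have only trivial relations and that $s\ge\binom{2d-1}{d}+2$. The polynomials over $\FF_p$ in $d$ variables of degree less than $d$ form a space of dimension $\binom{2d-1}{d}<s-1$. Hence some non-zero $h\in\FF_p^s$ with $h(s)=0$ satisfies $\sum_ih(i)f(v_i)=0$ for all such polynomials $f$. Let $F(x)=\prod_{k=1}^d(1-x_k^{p-1})$, which is the indicator function of $0\in\FF_p^d$, and put
\[
G(x)=\sum_{i_1,\ldots,i_{p-1}}h(i_1)\cdots h(i_{p-1})\,F(v_{i_1}+\ldots+v_{i_{p-1}}+x).
\]
As all relations are trivial, $G(v_j)=h(j)^{p-1}$, so $G$ takes both values $0$ and $1$. Now expand $F(y_1+\ldots+y_{p-1}+x)$ into monomials. By the choice of $h$, a monomial contributes to $G$ only if it has degree at least $d$ in each of the vector variables $y_1,\ldots,y_{p-1}$. Since $\deg F=d(p-1)$, such a monomial does not involve $x$. Thus $G$ is constant, a contradiction. \qed

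\section{Balanced relations}\label{srel}

\subsection{Rational approximation}

We use Dirichlet's theorem in the following form.

\begin{lemma}\label{dirichlet}
Let $\mu\in\Delta_m$ and let $N\ge m$ be an integer. There are an integer $1\le q\le N^m$ and a vector $b\in\Z^m$ such that $r=q\mu-b$ satisfies $|r(i)|<1/N$ for all $i$. Moreover, $\sum_ir(i)=0$, and $r(i)=0$ whenever $\mu(i)=0$.
\end{lemma}

\begin{proof}
Cut $[0,1)^m$ into $N^m$ half-open cubes of side $1/N$. Modulo $\Z^m$, two of the points $0,\mu,\ldots,N^m\mu$ fall into the same cube, and their difference gives $q$ and $b$. The sum $\sum r(i)=q-\sum b(i)$ is an integer of absolute value less than $1$. So is $r(i)$ when $\mu(i)=0$.
\end{proof}

The next lemma is a version of a known fact: if a lattice simplex has an interior lattice point, then it has one whose barycentric coordinates are bounded below in terms of the dimension. See Pikhurko \cite{Pik}. The method of proof comes from there and from the earlier work of Hensley \cite{Hen} and Lagarias--Ziegler \cite{LZ}.

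\begin{lemma}[Gapped relations]\label{gap}
For every $m$ there is $c=c(m)\in(0,1)$ with the following property. If $s\le m$ and $z_1,\ldots,z_s\in\FF_p^d$ have a non-trivial relation, then they have a non-trivial $c$-gapped relation.
\end{lemma}

\begin{proof}
After dropping the vectors that the given relation does not use, we may assume that $s\ge2$ and that some relation has all coordinates positive. Among the finitely many relations choose $\beta$ with the largest product of coordinates, and reorder so that $\beta(1)\ge\ldots\ge\beta(s)>0$. Then $\beta(1)\ge1/s$. By induction on $k$, it suffices to show that for $1\le k<s$
\[
\beta(k+1)>\tfrac12N^{-s},\qquad\text{where }N=\lceil 2s/\beta(k)\rceil .
\]
Suppose that this fails for some $k$. Take $q,b,r$ from Lemma \ref{dirichlet} for $\beta$ and $N$, and put
\[
\beta'=\beta+r=(q+1)\beta-b.
\]
For $j\le k$ we have $|r(j)|<1/N\le\beta(j)/(2s)$, so $\beta'(j)\ge(1-\frac1{2s})\beta(j)$. For $j>k$ we have $|b(j)|\le q\beta(j)+|r(j)|<1$, so $b(j)=0$ and $\beta'(j)\ge2\beta(j)$. Thus the coordinates of $\beta'$ are positive, and their sum is $1$. Also $p\beta'$ is an integer vector congruent to $(q+1)\cdot p\beta$ modulo $p$, so $\beta'$ is a relation. But the product of coordinates has been multiplied by at least $2(1-\frac1{2s})^k\ge2-\frac ks>1$, contrary to the choice of $\beta$.
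\end{proof}

\subsection{Mixing relations}

For the rest of this section fix $v_1,\ldots,v_m\in\FF_p^d$, and let $c=c(m)$ be given by Lemma \ref{gap}.

\begin{lemma}[Mixing]\label{mix}
Let $\delta,\gamma\in(0,1]$ and $p>p_0(m,\delta,\gamma)$. Let $\mu_1,\ldots,\mu_s$ be $\delta$-gapped relations for $v_1,\ldots,v_m$, where $\w<s\le m$. Then there are a $c$-gapped point $\beta\in\Delta_s$ which is not a vertex, and a $(c\delta/2)$-gapped relation $\mu$ for $v_1,\ldots,v_m$, such that
\[
\|\mu-\bar\mu\|\le\gamma,\qquad\text{where }\bar\mu=\sum_{j=1}^s\beta(j)\mu_j .
\]
\end{lemma}

\begin{proof}
Choose a positive integer $N$ with $m^2/N\le\min\{\gamma,c\delta/2\}$, and assume that $p>N^m$. Lemma \ref{dirichlet} gives $q_j$, $b_j$ and $r_j=q_j\mu_j-b_j$ for each $j$. Since $1\le q_j<p$, each $q_j$ is invertible modulo $p$. Consider the homomorphism $\sigma:\Z^m\to\FF_p^d$ given by $\sigma(a)=\sum_ia(i)v_i$, and define
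\[
z_j=q_j^{-1}\sigma(b_j)\in\FF_p^d .
\]
As $s>\w$, the vectors $z_1,\ldots,z_s$ have a non-trivial relation $\beta$, and by Lemma \ref{gap} we may take it to be $c$-gapped. Write
\[
p\beta(j)=x_jp+y_jq_j,\qquad x_j,y_j\in\Z,\quad 0\le y_j<p,
\]
and put
\[
a=\sum_{j=1}^s\bigl(x_j\cdot p\mu_j+y_jb_j\bigr)\in\Z^m,\qquad \mu=a/p .
\]
Since $\sigma(p\mu_j)=0$, we get $\sigma(a)=\sum_jy_jq_jz_j=\sum_jp\beta(j)\,z_j=0$. Substituting $b_j=q_j\mu_j-r_j$ into the definition of $a$ gives
\[
\mu=\bar\mu-\sum_{j=1}^s\frac{y_j}{p}\,r_j .
\]
Hence the coordinates of $\mu$ add up to $1$, and $\|\mu-\bar\mu\|\le m^2/N\le\min\{\gamma,c\delta/2\}$.

It remains to check that every coordinate of $\mu$ is either $0$ or at least $c\delta/2$. If $\bar\mu(i)>0$, then $\bar\mu(i)\ge c\delta$, and so $\mu(i)\ge c\delta/2$. If $\bar\mu(i)=0$, then for each $j$ we have $\beta(j)=0$ or $\mu_j(i)=0$. In the first case $y_j=0$, and in the second $r_j(i)=0$. Therefore $\mu(i)=0$.
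\end{proof}

\subsection{Energy decrement: proof of Theorem \ref{balanced}}

If $\w\ge m$, choose $i$ with $u(i)\ge1/m$ and let $\mu$ be the $i$-th vertex of $\Delta_m$. So assume that $\w<m$, and set
\[
\theta=\frac{\varepsilon}{3m},\qquad K=\Bigl\lfloor\frac{2}{c^2\theta^3}\Bigr\rfloor+1,\qquad \gamma=\frac{\theta}{K},\qquad \delta=(c/2)^K .
\]
Note that $\gamma\le c^2\theta^2/4$. Take $p$ so large that Lemma \ref{mix} applies with this $\gamma$ and with each of the gaps $(c/2)^k$, $0\le k<K$.

We maintain a list of $m$ relations $\mu_1,\ldots,\mu_m$ with weights $\lambda\in\Delta_m$. Its \emph{mean} and \emph{energy} are
\[
B=\sum_j\lambda(j)\mu_j,\qquad \mathcal E=\sum_j\lambda(j)\|\mu_j\|^2\in[0,1].
\]
Initially the $\mu_j$ are the vertices of $\Delta_m$ and $\lambda=u$, so that $B=u$. Call an entry $\mu_j$ \emph{heavy} if $\lambda(j)\ge\theta$.

\paragraph{A step.} Suppose that there are $s=\w+1$ heavy entries at pairwise distances at least $\theta$, say $\mu_1,\ldots,\mu_s$. Lemma \ref{mix} gives $\beta$, $\bar\mu$ and $\mu$. Let $t$ be the minimum of $\lambda(j)/\beta(j)$ over all $j\le s$ with $\beta(j)>0$. Then $t\ge\theta$, and $t=\sum t\beta(j)\le1$. Subtract $t\beta(j)$ from $\lambda(j)$ for each $j\le s$. The weights stay non-negative and at least one of them becomes zero. Replace one such entry by $\mu$, with weight $t$.

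The step changes $B$ by $t(\mu-\bar\mu)$, a vector of norm at most $\gamma$. Since at least two coordinates of $\beta$ are at least $c$, we have
\[
\sum_{j\le s}\beta(j)\|\mu_j\|^2-\|\bar\mu\|^2=\sum_{j<j'\le s}\beta(j)\beta(j')\|\mu_j-\mu_{j'}\|^2\ge c^2\theta^2 .
\]
Also $\|\mu\|^2-\|\bar\mu\|^2\le2\gamma\le c^2\theta^2/2$. So the energy falls by
\[
t\Bigl(\sum_{j\le s}\beta(j)\|\mu_j\|^2-\|\mu\|^2\Bigr)\ge\frac{c^2\theta^3}{2}>\frac1K .
\]

\paragraph{The final list.} Repeat the step for as long as possible. After $k$ steps all entries are $(c/2)^k$-gapped, and by the energy estimate the process stops after fewer than $K$ steps. At that point all entries are $\delta$-gapped and $\|B-u\|\le K\gamma=\theta$.

Take a maximal family of heavy entries at pairwise distances at least $\theta$. It has at most $\w$ members, because the process has stopped, and every heavy entry is within $\theta$ of one of them. The heavy entries have total weight at least $1-m\theta$. Hence for some member $\mu$ of the family, the set $J=\{j:\|\mu_j-\mu\|\le\theta\}$ has weight at least $(1-m\theta)/\w$. For every $i$ we obtain
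\[
\frac{1-m\theta}{\w}\,\mu(i)\le\sum_{j\in J}\lambda(j)\bigl(\mu_j(i)+\theta\bigr)\le B(i)+\theta\le u(i)+2\theta .
\]
As $\mu(i)\le1$ and $\w<m$, this gives $\mu(i)\le\w u(i)+3m\theta=\w u(i)+\varepsilon$. \qed

\section{Subspace decomposition}\label{sdec}

\begin{lemma}\label{dec}
Let $d\ge1$, $\varepsilon>0$, and let $g$ be a positive function on the positive integers. There is $M=M(d,\varepsilon,g)$ such that for every non-empty multiset $X\subset\FF_p^d$ one can find $1\le m\le M$, disjoint (possibly empty) multisets $X_1,\ldots,X_m\subset X$ and affine subspaces $V_i\supset X_i$ with the following properties:
\begin{itemize}
\item $|X_1|+\ldots+|X_m|\ge(1-\varepsilon)|X|$;
\item every hyperplane of $V_i$ contains at most $g(m)|X|$ elements of $X_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We maintain a partition of $X$ in which each part is assigned an affine subspace containing it. We begin with the single part $X$ and the space $\FF_p^d$, and proceed in rounds. A round that starts with $m$ parts uses the threshold $g(m)|X|$ throughout. As long as some part has more than this many elements on a hyperplane $H$ of its subspace, we move these elements to a new part, to which we assign $H$.

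Moving an element lowers the dimension of its subspace, so over all rounds each element is moved at most $d$ times. This has two consequences. First, a round that starts with $m$ parts ends with at most $m+d/g(m)$ parts. Second, one of the first $\lceil d/\varepsilon\rceil$ rounds moves at most $\varepsilon|X|$ elements. The number $m$ of parts at the start of this round is bounded in terms of $d,\varepsilon,g$. Let $X_1,\ldots,X_m$ be what remains of these parts when the round ends, and let $V_1,\ldots,V_m$ be their subspaces.
\end{proof}

\section{Set expansion}\label{sexp}

\subsection{A growth estimate}

The following lemma combines the two growth estimates of Alon and Dubiner \cite{AD}. For the first we average over a box, in the manner of Coulhon and Saloff-Coste \cite{CS}. For the second we use Parseval's identity.

\begin{lemma}\label{growth}
Let $t\ge1$ and $0<\rho\le1/2$. Let $Y\subset\FF_p^t$ be a non-empty multiset with at most $\rho|Y|$ elements on any hyperplane. For every set $S\subset\FF_p^t$ with $0<|S|\le p^t/2$ there are $y\ne y'$ in $Y$ such that
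\[
|S+\{y,y'\}|\ge\Bigl(1+\frac1R\Bigr)|S|,\qquad\text{where }R=\min\bigl\{4t|S|^{1/t},\ 8\rho p\bigr\}.
\]
\end{lemma}

\begin{proof}
Put $D(x)=|(S+x)\setminus S|=|S|-|S\cap(S+x)|$. Then $D(x+x')\le D(x)+D(x')$ and $|S+\{y,y'\}|=|S|+D(y-y')$. Let $D^*$ be the maximum of $D(y-y')$ over $y,y'\in Y$. We must show that $D^*\ge|S|/R$.

Since $Y$ lies on no hyperplane, the differences $y-y'$ include a basis $e_1,\ldots,e_t$ of $\FF_p^t$. Let $h=\lceil(2|S|)^{1/t}\rceil\le p$. The box $\{\sum j_ie_i:0\le j_i<h\}$ has at least $2|S|$ points, while $\sum_{x\in\FF_p^t}|S\cap(S+x)|=|S|^2$. So some $x$ in the box has $|S\cap(S+x)|\le|S|/2$. This gives
\[
|S|/2\le D(x)\le t(h-1)D^*\le2t|S|^{1/t}D^*,
\]
which is the first bound.

Now let $h=\lceil2\rho p\rceil\le p$. Choose $y,y'\in Y$ and $j\in\{0,\ldots,h-1\}$ uniformly and independently, and put $x=j(y-y')$. Write $e(a)=\exp(2\pi ia/p)$. For every non-zero $\xi\in\FF_p^t$,
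\[
\E\,e(\xi\cdot x)=\frac1h\sum_{j=0}^{h-1}|\E_y\,e(j\xi\cdot y)|^2\le\frac1h\sum_{j=0}^{p-1}|\E_y\,e(j\xi\cdot y)|^2=\frac ph\Pr(\xi\cdot y=\xi\cdot y')\le\frac{p\rho}{h}\le\frac12 .
\]
Let $\hat S(\xi)=\sum_{z\in S}e(\xi\cdot z)$, so that $\hat S(0)=|S|$ and $\sum_\xi|\hat S(\xi)|^2=p^t|S|$. Then
\[
\E\,|S\cap(S+x)|=\frac1{p^t}\sum_\xi|\hat S(\xi)|^2\,\E\,e(\xi\cdot x)\le\frac{|S|}{2}+\frac{|S|^2}{2p^t}\le\frac34|S| .
\]
Hence for some outcome $|S|/4\le D(x)\le(h-1)D^*\le2\rho pD^*$, which is the second bound.
\end{proof}

\subsection{Sums of prescribed length}

\begin{prop}\label{expand}
For all $d\ge1$ and $\delta>0$ there is $\eta>0$ such that the following holds for all primes $p>p_0(d,\delta)$. Let $Y$ be a multiset in an affine subspace $V\subset\FF_p^d$, with at most $\eta p$ elements on any hyperplane of $V$. Then for every $v\in V$ and every integer $k$ with $\delta p\le k\le|Y|-\delta p$, some $k$ elements of $Y$ add up to $kv$.
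\end{prop}

\begin{proof}
Translating by $-v$ and choosing a basis, we may assume that $v=0$ and $V=\FF_p^t$. The case $t=0$ is trivial, so let $1\le t\le d$. Put $\eta=\rho\delta$, where $\rho=\rho(d,\delta)\le1/2$ is chosen below. Since $|Y|\ge2\delta p$, Lemma \ref{growth} applies to whatever remains of $Y$ after deleting at most $\delta p$ elements.

Start with $S=\{0\}$. While $|S|\le p^t/2$, take a pair $y,y'$ given by Lemma \ref{growth}, delete it from $Y$, and replace $S$ by $S+\{y,y'\}$. To count the steps, consider the ranges $2^{-i-1}p^t<|S|\le2^{-i}p^t$ for $1\le i\le t\log_2p$. In the $i$-th range, bounding the minimum by the geometric mean gives
\[
R\le R_i:=2^{-i/(2t)}\sqrt{32t\rho}\;p .
\]
So at most $R_i+1$ steps begin in this range, and there are $O_d(\sqrt\rho\,p+\log p)$ steps in all. For small $\rho$ and large $p$ this is less than $\delta p/4$. We can therefore run the process to its end, and then run it again on the remaining elements, while deleting fewer than $\delta p$ elements altogether.

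Each of the two resulting sets has more than $p^t/2$ elements, so their sum is $\FF_p^t$. We have thus found $\ell\le\delta p/2$ disjoint pairs in the original multiset $Y$ such that
\[
\{y_1,y_1'\}+\ldots+\{y_\ell,y_\ell'\}=\FF_p^t .
\]
Since $0\le k-\ell\le|Y|-2\ell$, we can pick $k-\ell$ elements of $Y$ outside these pairs. A suitable choice of one element from each pair then brings the sum to zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sfinal}

Fix $d\ge1$ and $\varepsilon\in(0,1/4)$, and put $n=\lceil\w p/(1-2\varepsilon)^2\rceil$. We will show that $\s(\FF_p^d)\le n$ for all $p>p_0(d,\varepsilon)$. By Proposition \ref{wbound} we have $p\le n\le4^{d+1}p$ and $n\le\w p+O_d(\varepsilon p)+1$. In view of \eqref{lower}, the theorem will follow.

We first choose the constants. For each $m\ge1$, let $\delta_m\in(0,\varepsilon^2/m]$ be so small that Theorem \ref{balanced} holds with gap $\delta_m$ and error $\varepsilon^2/m$ for every number of vectors up to $m$. Let $\eta_m$ be given by Proposition \ref{expand} for $d$ and $\delta_m$. Put $g(m)=4^{-d-1}\eta_m$, and let $M$ be given by Lemma \ref{dec}. These choices depend only on $d$ and $\varepsilon$. Take $p$ large enough for Theorem \ref{balanced} and Proposition \ref{expand} to apply with these parameters for all $m\le M$.

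Let $X\subset\FF_p^d$ be a multiset of size $n$, and take $X_1,\ldots,X_m$ and $V_1,\ldots,V_m$ from Lemma \ref{dec}. Every hyperplane of $V_i$ contains at most $g(m)n\le\eta_mp$ elements of $X_i$. Let $I$ be the set of indices $i$ with $|X_i|\ge\varepsilon n/m$. Then
\[
n':=\sum_{i\in I}|X_i|\ge(1-2\varepsilon)n\ge\frac{\w p}{1-2\varepsilon}.
\]
For $i\in I$ choose any $v_i\in V_i$ and put $u(i)=|X_i|/n'$. Theorem \ref{balanced} gives a $\delta_m$-gapped relation $\mu$ for $(v_i)_{i\in I}$. The non-negative integers $a_i=p\mu(i)$ satisfy $\sum a_i=p$ and $\sum a_iv_i=0$, and
\[
a_i\le\frac{\w p}{n'}|X_i|+\frac{\varepsilon^2p}{m}\le(1-2\varepsilon)|X_i|+\frac{\varepsilon^2p}{m}\le|X_i|-\frac{\varepsilon^2p}{m}\le|X_i|-\delta_mp,
\]
where the third inequality uses $|X_i|\ge\varepsilon p/m$.

If $a_i\ne0$, then also $a_i\ge\delta_mp$, so by Proposition \ref{expand} some $a_i$ elements of $X_i$ add up to $a_iv_i$. The parts $X_i$ are disjoint, so altogether we have chosen $p$ elements of $X$, and their sum is $\sum a_iv_i=0$. \qed

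\begin{remark}
The bound of \cite[Theorem 1.1]{Z} follows in the usual way. Since $\w\le4^d-1$, Theorem \ref{main} gives $\s(\FF_p^d)\le4^d(p-1)+1$ for $p>p_0(d)$. One also has the standard inequality $\s(\Z_{ab}^d)\le a(\s(\Z_b^d)-1)+\s(\Z_a^d)$. Indeed, from that many points of $\Z^d$ one can extract $\s(\Z_b^d)$ disjoint $a$-tuples with integer centroids, and some $b$ of these centroids have a sum divisible by $b$. By induction, $\s(\Z_n^d)\le4^d(n-1)+1\le4^dn$ whenever every prime factor of $n$ exceeds $p_0(d)$.
\end{remark}

\end{document}
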